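\documentclass{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,left=3.3cm,right=3.3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Zeros of exceptional polynomials of large codimension]{The regular zeros
of exceptional orthogonal polynomials of large codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution of the regular zeros of exceptional Hermite, Laguerre and
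Jacobi polynomials is determined uniformly in the degree, the parameters and
the number of Darboux transformations. The number of zeros in an interval is
given by a constrained equilibrium problem, built from the eigenvalues and the
norms, with an error $O(\log^2 M)$, where $M$ measures the size of the data. No
pattern is assumed in the choice of seed functions. A limit distribution
follows when the number of transformations grows in proportion to the degree,
and in general it is not classical. Under a monotonicity condition, which holds
for isospectral Laguerre and Jacobi families and for Hermite families with a
convex limit shape, we compute it in closed form and show that almost all zeros
are locally equally spaced. We also obtain the size of the eigenfunctions up to
a polynomial factor, and the asymptotics of the exceptional Hermite weights.
\end{abstract}
\keywords{Exceptional orthogonal polynomials, zeros, Darboux--Crum
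transformations, constrained equilibrium problems, inverse spectral problems.}
\subjclass[2020]{Primary 33C45; Secondary 31A15, 34A55, 42C05.}

\maketitle

\section{Introduction}

The zeros of the Hermite, Laguerre and Jacobi polynomials are real and simple.
For large degree they follow, after rescaling, the semicircle, Marchenko--Pastur
and arcsine laws. This can be read off from the differential equation, whose
coefficients vary slowly on the scale of the zeros. It can also be deduced from
the fact that a monic orthogonal polynomial has the least norm among all monic
polynomials of its degree.

Exceptional orthogonal polynomials are complete systems of polynomial
eigenfunctions of a Sturm--Liouville problem in which finitely many degrees are
absent \cite{GKM}. All of them come from the classical systems by Darboux
transformations \cite{GGM19}. The principal families are Wronskians of classical
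seed functions \cite{OS,GGM14,Du14,Du17}, and the weight is a classical one
divided by the square of a Wronskian polynomial $\tau$. The zeros in the
interval of orthogonality are called \emph{regular}, and the others
\emph{exceptional}.

G\'omez-Ullate, Marcell\'an and Milson \cite{GMM} showed for one-step Laguerre
and Jacobi families that the regular zeros have classical asymptotics and that
the exceptional zeros tend to the zeros of $\tau$. They asked for an extension
to multi-step families. For a fixed set of seeds and degree tending to infinity,
this was carried out by Kuijlaars and Milson \cite{KM}, Bonneux and Kuijlaars
\cite{BK}, and Bonneux \cite{Bo}. In that limit the distribution of the regular
zeros retains no trace of the seeds.

The seeds become visible when their number $r$ is comparable to the degree. The
codimension is then typically of order $r^2$, and the zeros of $\tau$ form
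two-dimensional patterns of the kind observed by Clarkson \cite{Cl} and by
Felder, Hemery and Veselov \cite{FHV}. The asymptotic results known to us in
this regime concern special seed sets connected with Painlev\'e equations, such
as consecutive Hermite polynomials \cite{Bu,MR}. Neither of the two classical
arguments is available for general seeds. The differential equation has of the
order of $r^2$ poles, which may be as close to the real axis as the zeros are to
each other, and the norm is minimized only over a subspace of large codimension.

In this paper we determine the distribution of the regular zeros for arbitrary
seeds. Let $x$ be the Liouville variable, and let $Z(x,\la)$ be the number of
zeros in $(0,x)$ of the eigenfunction with eigenvalue $\la$. Our main result,
Theorem \ref{thm:main}, gives
\[ Z(x,\la)=\mu_x[0,\la]+O\big(\log^2(M+\la)\big). \]
Here $M$ bounds the parameters and the degrees of the seeds, and the implied
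constant is absolute. The measure $\mu_x$ lives on the \emph{spectral} axis and
solves an equilibrium problem, in which the eigenvalues supply an upper
constraint and the norms supply an external field. The estimate resolves
intervals that contain only a power of $\log M$ zeros. It leads to a limit law
(Theorem \ref{thm:limit}), to a closed formula for that law under a monotonicity
condition (Theorem \ref{thm:explicit}), and to the local spacing of the zeros
(Theorem \ref{thm:spacing}). Sections \ref{sec:LJ} and \ref{sec:H} apply these
results to the three types of families.

Constrained equilibrium problems were introduced for discrete orthogonal
polynomials by Rakhmanov \cite{Ra} and developed by Dragnev and Saff \cite{DS}.
The idea that such a problem governs a semiclassical inverse spectral problem is
due to Lax and Levermore \cite{LL}. The closest precedents for our limit law are
the results on Jacobi matrices of Deift and McLaughlin \cite{DM} and of
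Kuijlaars \cite{Ku}. Here the measure has infinite mass, and there is no norm
minimization among polynomials to start from. We compare instead the left and
right solutions with a single entire function, and use the fact that their
product is a Herglotz function. The passage from potentials to a discrepancy of
order $\log^2$ is in the spirit of Blatt \cite{Bl}, and the proof of Theorem
\ref{thm:spacing} is modelled on the equality case in Kotani's theory \cite{Ko}.

\section{Exceptional orthogonal polynomials}

\subsection{Definitions}
Let $K_1,K_2$ be finite sets of non-negative integers, with $r_1$ and $r_2$
elements, and let $r=r_1+r_2$. For $k\in K_1$ and $k\in K_2$ respectively, take
the seed functions
\begin{align*}
 &L_k^{(\al)}(z), && e^zL_k^{(\al)}(-z) &&\text{(Laguerre)},\\
 &P_k^{(\al,\be)}(z), && (1+z)^{-\be}P_k^{(\al,-\be)}(z) &&\text{(Jacobi)}.
\end{align*}
After removal of an elementary factor, the Wronskian of the seeds is a
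polynomial $\tau$. The Wronskian of the seeds and the classical polynomial of
degree $n\notin K_1$ gives in the same way the exceptional polynomial
$\hat P_n$. Wronskians containing the other two types of seeds reduce to these
by a shift of the parameters \cite{BK,Bo}. The weights are
\[ \frac{z^{\al+r}e^{-z}}{\tau^2}\quad\text{on }[0,\infty),\qquad
 \frac{(1-z)^{\al+r}(1+z)^{\be+r_1-r_2}}{\tau^2}\quad\text{on }[-1,1]. \]
We consider only families that are orthogonal polynomial systems: the exponents
exceed $-1$, $\tau$ has no zeros on the closed interval, and the $\hat P_n$ form
an orthogonal basis. The real numbers $\al$, $\be$ and $\al+\be+1$ are assumed
not to be negative integers. The \emph{size} of a family is the least $M_0\geq2$
that bounds $|\al|$, $|\be|$, the elements of $K_1\cup K_2$, and the reciprocals
of those distances from $\al,\be,\al+\be$ to $\mathbb Z$ that are not zero.
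Conditions involving $\be$ are omitted in the Laguerre case.

In the Hermite case let $K$ be a finite union of disjoint pairs $\{k,k+1\}$,
which is the Krein--Adler condition. Then $\tau=\Wr[H_k:k\in K]$ has no real
zeros, and the polynomials $\hat P_n=\Wr[H_k:k\in K\cup\{n\}]$, $n\notin K$, are
an orthogonal basis for the weight $e^{-z^2}/\tau^2$ \cite{GGM14}. The size is
$\max(K\cup\{2\})$.

\subsection{Schr\"odinger form}
The substitutions
\begin{equation}\label{eq:table}
\begin{array}{lllll}
 \text{Laguerre:} & z=x^2/4, & \ell=\infty, & p=1, & \la=n,\\
 \text{Jacobi:} & z=\cos x, & \ell=\pi, & p=2, &
   \la=\big(n+\frac{\al+\be+1}2\big)^2,\\
 \text{Hermite:} & z=x/2, & \ell=\infty, & p=1, & \la=n/2,
\end{array}
\end{equation}
together with a gauge factor, turn $\hat P_n$ into an eigenfunction with
eigenvalue $\la$ of a self-adjoint operator $-d^2/dx^2+V$ on $(0,\ell)$ with
separated boundary conditions. The exponent $p$ records the growth of the
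eigenvalues. Up to a constant, $V$ is a classical potential minus
$2\,d^2(\log\tau)/dx^2$. In the Hermite case even and odd $n$ are treated
separately, with a Neumann or a Dirichlet condition at $0$.

In every case $V-(\hat\al^2-\frac14)x^{-2}$ is bounded near $0$ for some
$\hat\al>-1$. The boundary condition at $0$ selects the solution
$F(x,E)=c\,x^{\hat\al+1/2}(1+O(x^2))$ of $-y''+Vy=Ey$, where $c>0$ is at our
disposal. Let $0\leq\la_0<\la_1<\cdots$ be the eigenvalues, and put
\[ h_j=\int_0^\ell F(x,\la_j)^2dx,\qquad \psi_j=h_j^{-1/2}F(\cdot,\la_j). \]
We use the following standard facts of oscillation and Weyl theory; see
\cite{KST} for Weyl theory at a singular endpoint.
\begin{itemize}
\item $F(x,\cdot)$ is an entire function of order $1/2$ with real simple zeros.
The number of them below $E$ equals the number $Z(x,E)$ of zeros of $F(\cdot,E)$
in $(0,x)$. For fixed $V$ and $x$ we have $Z(x,E)=x\sqrt E/\pi+O(1)$ as
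$E\to+\infty$.
\item The solution $\Psi$ that satisfies the boundary condition at $\ell$ and
$\Psi F'-\Psi'F=1$ is meromorphic in $E$. Its poles are simple and lie at the
$\la_j$, with residues $-F(x,\la_j)/h_j$.
\item The functions $-F'/F$, $\Psi'/\Psi$ and
\begin{equation}\label{eq:g}
 g(x,E)=F\Psi=\sum_j\frac{\psi_j(x)^2}{\la_j-E}
\end{equation}
are Herglotz functions of $E$, analytic off $[0,\infty)$.
\end{itemize}
In particular, $F(x,\cdot)$ has no negative zeros, and at most one zero between
consecutive eigenvalues.

For a parameter $M\geq2$, write
\[ \br E=M+|E|,\qquad
 \Lambda(E)=\log\br E+\log^+\frac1{\dist(E,[0,\infty))}. \]
If $\xi$ is bounded, of locally bounded variation and zero on $(-\infty,0)$,
integration by parts gives
\begin{equation}\label{eq:L}
 \cL[\xi](E):=\int\log\Big|\frac{t-E}{t+1}\Big|\,d\xi(t)
 =O\big(\|\xi\|_\infty\Lambda(E)\big).
\end{equation}
Let $m$ be a meromorphic Herglotz function whose zeros and poles lie in
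$[0,\infty)$. They interlace, and the product representation of $m$ gives
\begin{equation}\label{eq:herglotz}
 \log|m(E)|=\log|m(-1)|+O(\Lambda(E)).
\end{equation}
The constants in both estimates are absolute.

\subsection{Spectral data}
Write $\la_j=s_j^p$ with $s_j\geq0$. Our first hypothesis concerns the spectrum.
\begin{itemize}
\item[(H1)] $s_{j+1}-s_j\geq1/M$ and $s_{j+2}-s_j\geq1$ for all $j$. There is an
index $J$ with $s_J\leq M$ such that $s_{j+1}=s_j+1$ for $j\geq J$.
\end{itemize}
To $\la_j$ we attach the \emph{cell}
$I_j=\{s^p:s_j\leq s<\min(s_j+1,s_{j+1})\}$. The \emph{constraint} $\sigma$ is
the measure that gives unit mass to each cell, uniformly in $s$. The second
hypothesis concerns the norms.
\begin{itemize}
\item[(H2)] There is a Borel function $Q$ on $[0,\infty)$, the \emph{external
field}, with $|Q(t)-\frac12\log h_j|\leq B\log\br t$ for $t\in I_j$, and
\begin{equation}\label{eq:Q}
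 |Q(t)-d\log(1+t)|\leq\frac M{1+t}\qquad\text{for some }d\in[-M,M].
\end{equation}
\end{itemize}

For a Laguerre or Jacobi family, consider the sum of the Lebesgue measures on
the intervals
\[ [-\al,0],\qquad [k,k+1]\ \ (k\in K_1),\qquad
 [-\al-k-1,-\al-k]\ \ (k\in K_2), \]
the first being taken with a minus sign if $\al<0$. Let $\nu$ be this measure in
the Laguerre case, and its image under $u\mapsto(u+\frac{\al+\be}2)^2$ in the
Jacobi case. In the Hermite case put $\nu=0$.

\begin{prop}\label{prop:data}
For a suitable $c$, a family of size $M_0$ satisfies {\rm(H1)} and {\rm(H2)}
with
\begin{equation}\label{eq:Qnu}
 Q(t)=-\tfrac12\int\log|t-e|\,d\nu(e),\qquad d=-\tfrac12\nu(\Rset),
\end{equation}
and $M=M_0^C$. The constants $B$ and $C$ are absolute.
\end{prop}
\begin{proof}
Hypothesis (H1) follows from \eqref{eq:table}, and \eqref{eq:Q} follows from
\eqref{eq:Qnu}. In the Laguerre and Jacobi cases the seeds are values of the
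classical solution $F_0$ at the roots of a polynomial $D(E)$ of degree $r$. The
Darboux--Crum operator $\mathcal A$ multiplies Wronskians of solutions by
$D(E)$, up to sign. Hence $F=\mathcal AF_0/D$ and $\Psi=\mathcal A\Psi_0$, up to
constants. Comparing residues shows that $1/h_j$ is its classical value
multiplied by $D(\la_j)$; compare \cite{Du14,Du17}. Up to a constant factor,
this product is
\[ \frac{\Gamma(n+\al+1)}{n!}\prod_{k\in K_1}(n-k)\prod_{k\in K_2}(n+k+\al+1) \]
for a Laguerre family, and for a Jacobi family it is the same expression
multiplied by
\[ (2n+\al+\be+1)\frac{\Gamma(n+\al+\be+1)}{\Gamma(n+\be+1)}
 \prod_{k\in K_1}(n+k+\al+\be+1)\prod_{k\in K_2}(n-k+\be). \]
Take logarithms, apply Stirling's formula and the reflection formula, and replace
the sums by integrals. The total error is $O(\log(M_0+n))$, which proves (H2).

In the Hermite case, the zeros and poles of $m=\Psi'(0,E)/\Psi(0,E)$ are the
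even and odd eigenvalues, which lie in $\frac12\mathbb Z$. The numbers
$\psi_j'(0)^2$ and $\psi_j(0)^2$ are the moduli of the residues of $m$ and
$1/m$. Averaging \eqref{eq:herglotz} over the circle $|E-\la_j|=1/4$ gives, for
odd and even eigenfunctions respectively,
\begin{equation}\label{eq:origin}
 \log\psi_j'(0)^2=\log|m(-1)|+O(\log\br{\la_j}),\qquad
 \log\psi_j(0)^2=-\log|m(-1)|+O(\log\br{\la_j}).
\end{equation}
Thus (H2) holds with $Q=0$.
\end{proof}

The next two sections do not use the Wronskian form. Confluent Darboux
transformations, which produce families with continuous parameters
\cite{GGM24}, alter only finitely many of the pairs $(\la_j,h_j)$. They are
covered by setting $Q=\frac12\log h_j$ on the corresponding cells and enlarging
$M$.

\section{The equilibrium problem}

Given $\sigma$, $Q$ and $x>0$, we look for a continuous subharmonic function $U$
on $\Cset$, with Riesz measure $\mu=\Delta U/2\pi$, such that
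\begin{gather}
 \mu\leq\sigma,\qquad \mu=\sigma\ \text{ on }\{U>Q\},\qquad
 \mu=0\ \text{ on }\{U<Q\},\label{eq:E1}\\
 U(E)=x\re\sqrt{-E}+d\log|E|+o(1),\qquad E\to\infty.\label{eq:E2}
\end{gather}
Square roots are taken with non-negative real part. Condition \eqref{eq:E2}
replaces the usual prescription of the total mass. Informally, the states with
$U>Q$ lie to the left of the point $x$, and those with $U<Q$ lie to its right.

\begin{prop}\label{prop:eq}
Let $1/M\leq x\leq a-1/M$ and $a\leq M$. Suppose that $\sigma$ has a density in
$L^{3/2}_{\rm loc}[0,\infty)$ which is at least $a/(2\pi\sqrt t)$ for $t\geq M$,
and that $Q$ satisfies \eqref{eq:Q}. Then \eqref{eq:E1}--\eqref{eq:E2} has a
unique solution $(U_x,\mu_x)$. For $|E|\geq M^C$ the remainder in \eqref{eq:E2}
is at most $M^C|E|^{-1/2}$ in modulus, with $C$ absolute.
\end{prop}
\begin{proof}
Let $U_1,U_2$ be solutions. At a point of $[0,\infty)$ where $U_1>U_2$, either
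$U_1>Q$ or $U_2<Q$. Hence $\mu_1\geq\mu_2$ on $\{U_1>U_2\}$, and $(U_1-U_2)^+$
is subharmonic. It tends to zero at infinity, so it vanishes. This proves
uniqueness.

For existence, translate by one unit. Then $\sigma$ lives on $[1,\infty)$,
$|Q(t)-d\log t|\leq M/t$, and $\sigma\geq\sigma_a$ on $[M+1,\infty)$, where
$d\sigma_a=a\,dt/(2\pi\sqrt t)$ is the Riesz measure of $a\re\sqrt{-E}$. Put
\[ b(w)=\re\sqrt{1-w}-\log\big|1+\sqrt{1-w}\big|+\tfrac12\log|w|. \]
The Riesz measure of $b$ consists of a mass $1/2$ at $0$ and the density
$\sqrt{w-1}/(2\pi w)$ on $(1,\infty)$. Moreover $b\leq0$ on $(0,\infty)$, and
$b(w)=\re\sqrt{-w}+O(|w|^{-1/2})$ at infinity. Define
\begin{align*}
 U^-(E)&=d\log|E|+M\log|1-1/E|+x\sqrt T\,b(E/T),\\
 U^+(E)&=d\log|E|-M\log|1-1/E|+a\re\sqrt{-E}\\
 &\qquad-\int_0^{M+1}\log|1-t/E|\,d\sigma_a(t)-(a-x)\sqrt T\,b(E/T).
\end{align*}
Choose $T=M^C$ so large that the mass at the origin is positive for $U^-$ and
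negative for $U^+$. Then $U^-$ is subharmonic, and $U^-\leq Q$ on $[1,\infty)$.
The Riesz measure of $U^+$ is non-positive off $[M+1,\infty)$. On that half-line
it is at most $\sigma$, and there $U^+\geq Q$. Both functions differ from
$U_\infty=x\re\sqrt{-E}+d\log|E|$ by at most $M^C|E|^{-1/2}$ when $|E|\geq2T$.

In the disc $|E|<\rho$, minimize the convex coercive functional
\[ \iint|\nabla u|^2+4\pi\int(u-Q)^+d\sigma \]
over $u\in H^1$ with boundary values $U_\infty$. The minimizer satisfies
$\Delta u=2\pi\theta\sigma$, where $0\leq\theta\leq1$, $\theta=1$ on $\{u>Q\}$
and $\theta=0$ on $\{u<Q\}$. In particular $u$ is continuous. With
$\varepsilon=M^C\rho^{-1/2}$, the functions $(U^--\varepsilon-u)^+$ and
$(u-U^+-\varepsilon)^+$ are subharmonic and vanish on the boundary. Therefore
$U^--\varepsilon\leq u\leq U^++\varepsilon$. Potentials of measures dominated by
$\sigma$ on a bounded interval are equicontinuous. Along a sequence
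$\rho\to\infty$ the functions $u$ thus converge locally uniformly, and the
functions $\theta$ converge weak$^*$. The limit satisfies \eqref{eq:E1} and lies
between $U^-$ and $U^+$.
\end{proof}

Under (H1) and (H2) the proposition applies, with $M$ replaced by $4M^2$,
whenever
\begin{equation}\label{eq:range}
 1/M\leq x\leq\min(M,\ell-1/M).
\end{equation}
We take $a=x+1$ if $p=1$, and $a=\pi$ if $p=2$.

\section{A uniform estimate for the regular zeros}

In this section $C$ and the implied constants depend only on $B$, unless the
contrary is stated.

\begin{thm}\label{thm:main}
Assume {\rm(H1)}, {\rm(H2)} and \eqref{eq:range}, and put $\gamma=g(x,-1)$.
\begin{itemize}
\item[(a)] For $E\notin[0,\infty)$,
\begin{align*}
 \log|F(x,E)|&=U_x(E)+\tfrac12\log\gamma+O(\Lambda(E)),\\
 \log|\Psi(x,E)|&=-U_x(E)+\tfrac12\log\gamma+O(\Lambda(E)).
\end{align*}
\item[(b)] For $t\geq0$,
\[ \big|Z(x,t)-\mu_x[0,t]\big|\leq C\log^2(M+t). \]
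\item[(c)] If also $|V(y)|\leq M$ for $|y-x|\leq1/(2M)$, then for every $j$
\[ \log\big(|\psi_j(x)|+|\psi_j'(x)|\big)
 =-|U_x(\la_j)-Q(\la_j)|+O(\log(M+\la_j)). \]
\end{itemize}
\end{thm}
\begin{proof}
We drop $x$ from the notation and put $\delta=1/(4M^2)$. Distinct eigenvalues
are at least $4\delta$ apart. By Proposition \ref{prop:eq} there is $T=M^C$ such
that the remainder in \eqref{eq:E2} is at most $1$ for $|E|\geq T$, and
$|U-Q|\leq2$ on $[T,\infty)$.

\smallskip\noindent\emph{Step 1: two properties of $U$.}
For $\rho\geq T$, Jensen's formula and the lower bound for $\sigma$ give
\[ \int_\rho^{4\rho}\mu[0,t]\frac{dt}t=\frac2\pi x\sqrt\rho+O(M),\qquad
 \int_\rho^{4\rho}(\sigma-\mu)[0,t]\frac{dt}t\geq\frac2\pi(a-x)\sqrt\rho-M^C. \]
Consequently
\begin{equation}\label{eq:mass}
 \mu[0,\rho]\leq CM\sqrt\rho,\qquad
 \min\big(\mu[0,4\rho],\,(\sigma-\mu)[0,4\rho]\big)\geq\frac{\sqrt\rho}{CM}-M^C.
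\end{equation}
It follows that $U(E)=U(-1)+\int\log|(t-E)/(t+1)|\,d\mu(t)$.

The oscillation of $U$ on the union of $I_j$ and the disc $|E-\la_j|\leq\delta$
is $O(\log\br{\la_j})$. Indeed, by (H1), a cell $I_i$ contributes
$O(\log\br{\la_j})$ to this oscillation if $|i-j|\leq4$, and $O(1/|i-j|)$
otherwise. We use these bounds for the cells below $\br{\la_j}^C$. By
\eqref{eq:mass}, the remaining cells contribute $O(1)$ in total.

\smallskip\noindent\emph{Step 2: a comparison function.}
Put $n_j=\mu(I_j)\in[0,1]$, and let $S$ be the set of indices $j$ with
$\lfloor n_0+\dots+n_j\rfloor>\lfloor n_0+\dots+n_{j-1}\rfloor$. If $j\in S$
then $n_j>0$, so that $U\geq Q$ somewhere on $I_j$. If $j\notin S$ then $n_j<1$,
so that $U\leq Q$ somewhere on $I_j$. By Step 1, the numbers
$w_j=U(\la_j)-\frac12\log h_j$ therefore satisfy
\begin{equation}\label{eq:w}
\begin{aligned}
 w_j&\geq-C\log\br{\la_j} &&\text{if }j\in S\text{ or }\la_j\geq T,\\
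 w_j&\leq C\log\br{\la_j} &&\text{if }j\notin S\text{ or }\la_j\geq T.
\end{aligned}
\end{equation}
Define the entire function
\[ \Phi(E)=e^{U(-1)}\prod_{j\in S}\frac{\la_j-E}{\la_j+1}. \]
Its zero counting function differs from $\mu[0,t]$ by at most $2$. By
\eqref{eq:L},
\begin{equation}\label{eq:Phi}
 \log|\Phi|=U+O(\Lambda).
\end{equation}
Averaging over $|E-\la_j|=\delta$ shows that $\log|\Phi'(\la_j)|$ for $j\in S$,
and $\log|\Phi(\la_j)|$ for $j\notin S$, are equal to
$U(\la_j)+O(\log\br{\la_j})$.

\smallskip\noindent\emph{Step 3: proof of {\rm(a)}.}
Consider the meromorphic functions
\[ R=\frac F{\sqrt\gamma\,\Phi},\qquad R^*=\frac{\Psi\Phi}{\sqrt\gamma}. \]
The poles of $R$ lie among the $\la_j$ with $j\in S$, and those of $R^*$ among
the $\la_j$ with $j\notin S$. Since $RR^*=g/\gamma$, \eqref{eq:herglotz} gives
\begin{equation}\label{eq:product}
 \log|R|+\log|R^*|=O(\Lambda).
\end{equation}
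It is therefore enough to bound both logarithms from above by $C\Lambda$.

By \eqref{eq:g} we have $\psi_j^2\leq\gamma(1+\la_j)$. Also
$F(\la_j)=h_j^{1/2}\psi_j$, and $\Psi$ has residue $-h_j^{-1/2}\psi_j$. Thus the
residue of $R$ at $\la_j$ for $j\in S$, and its value for $j\notin S$, are
bounded by $\br{\la_j}^Ce^{-w_j}$. The residue of $R^*$ for $j\notin S$, and its
value for $j\in S$, are bounded by $\br{\la_j}^Ce^{w_j}$. In view of
\eqref{eq:w}, all these residues, and all these values with $\la_j\geq T$, are
bounded by $\br{\la_j}^{q-2}$ for an integer $q\leq C$.

Let $c_j$ be the residue of $R$ at $\la_j$, and put
\[ R_0(E)=\sum_{j\in S}\frac{c_j}{E-\la_j}\Big(\frac{E+M}{\la_j+M}\Big)^q,
 \qquad\text{so that}\qquad
 |R_0(E)|\leq\frac{C\br E^q}{\min_{j\in S}|E-\la_j|}. \]
The function $\Pi=R-R_0$ is entire, and we claim that it is a polynomial.
Hadamard's theorem gives
$\log|F|=\text{const}+x\re\sqrt{-E}+\cL[\xi]$, where
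$\xi(t)=Z(t)-x\sqrt t/\pi$ is bounded. Together with \eqref{eq:E2} and
\eqref{eq:Phi}, this shows that $|\log|R||\leq C'\Lambda$, where $C'$ may depend
on $V$ and $x$. A bound of the same form holds for $\log^+|\Pi|$. Averaging over
unit discs, we see that $\Pi$ has polynomial growth, as claimed.

At the points $\la_j\geq T$ with $j\notin S$ we have
$|\Pi(\la_j)|\leq\br{\la_j}^{C_1}$, where $C_1$ depends only on $B$. By
\eqref{eq:mass} there are infinitely many such points, so $\deg\Pi\leq C_1$.
Again by \eqref{eq:mass}, more than $C_1$ of them lie below $M^C$. Lagrange
interpolation at these points gives $|\Pi(E)|\leq\br E^C$. Hence
$\log|R|\leq C\Lambda$.

The argument for $R^*$ is the same, with $S$ and its complement interchanged.
The preliminary bound with $C'$ now comes from \eqref{eq:product}. We conclude
that
\begin{equation}\label{eq:R}
 \log|R|=O(\Lambda),\qquad\log|R^*|=O(\Lambda),
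\end{equation}
and (a) follows from \eqref{eq:Phi}.

\smallskip\noindent\emph{Step 4: proof of {\rm(b)}.}
Fix a smooth $\chi:\Rset\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$, and put
\[ \varphi(E)=\chi\Big(\frac{\re E-t}{\sqrt{\delta^2+(\im E)^2}}\Big)\,
 \chi\Big(\frac{|E|}{\br t}-2\Big). \]
This function equals $1$ on $[0,t]$, and vanishes on $[t+\delta,\infty)$ and for
$|E|\geq3\br t$. It satisfies $|\Delta\varphi|\leq C(\delta+|E-t|)^{-2}$. The
functions $F$ and $\Phi$ have $O(1)$ zeros in $[t,t+\delta]$, so Green's formula
gives
\[ Z(t)-\mu[0,t]=\frac1{2\pi}\iint\log|R|\,\Delta\varphi+O(1). \]
The support of $\varphi$ is covered by the disc $|E-t|\leq\delta$ and
$O(\log\br t)$ dyadic annuli around it. By \eqref{eq:R}, each of these sets
contributes $O(\log\br t)$.

\smallskip\noindent\emph{Step 5: proof of {\rm(c)}.}
At $E=-1$ the solutions $F$ and $\Psi$ are positive. By the Riccati equation
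their logarithmic derivatives are $O(M)$ within distance $1/(4M)$ of $x$. Hence
$1/\gamma=F'/F-\Psi'/\Psi\leq CM$. The Green's function $G(x,y)$ at $E=-1$ is at
least $\gamma/C$ on the same interval, and so
\[ \gamma\geq\sum_j\frac{\psi_j(x)^2}{(\la_j+1)^2}=\int G(x,y)^2dy
 \geq\frac{\gamma^2}{CM}. \]
Thus $\log\gamma=O(\log M)$.

The Herglotz functions $-F'/F$ and $\Psi'/\Psi$ have sum $-1/g$. At $E=-1$ their
derivatives in $E$ are therefore at most $\partial_Eg/g^2\leq1/\gamma$. By the
integral representation, both functions are bounded by $e^{C\Lambda}$ off
$[0,\infty)$. Now (a) shows that $F,F'$ are bounded by $e^{U+C\Lambda}$, and
$\Psi,\Psi'$ by $e^{-U+C\Lambda}$.

Put $\tilde\Psi=(E-\la_j)\Psi$, and apply Poisson's inequality and Cauchy's
estimate in the disc $|E-\la_j|\leq\delta$. At $\la_j$, the functions $F,F'$ and
their derivatives in $E$ are bounded by $\br{\la_j}^Ce^{U(\la_j)}$. For
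$\tilde\Psi,\tilde\Psi'$ the corresponding bound is $\br{\la_j}^Ce^{-U(\la_j)}$.
Since $\psi_j=h_j^{-1/2}F(\la_j)=-h_j^{1/2}\tilde\Psi(\la_j)$, we obtain
$|\psi_j|+|\psi_j'|\leq\br{\la_j}^Ce^{-|w_j|}$. Differentiating
$\tilde\Psi F'-\tilde\Psi'F=E-\la_j$ at $\la_j$ gives the opposite inequality
\[ 1\leq\br{\la_j}^C\big(|\psi_j|+|\psi_j'|\big)\big(e^{w_j}+e^{-w_j}\big).
 \qedhere \]
\end{proof}

Combining the theorem with Proposition \ref{prop:data}, we obtain the following.

\begin{cor}
Let $\hat P_n$ belong to an exceptional Hermite, Laguerre or Jacobi family of
size $M_0$, and let $\la$ be its eigenvalue. Let $M\geq M_0+n$ and let $x$
satisfy \eqref{eq:range}. The number of zeros of $\hat P_n$ in the interval
corresponding to $(0,x)$ is $\mu_x[0,\la]+O(\log^2M)$, with an absolute
constant.
\end{cor}

\section{Asymptotic behaviour of the zeros}\label{sec:asym}

\subsection{The limit distribution}
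Consider a sequence of families of one type, indexed by $N$. Assume that the
parameters and the degrees of the seeds are $O(N)$, and that the sizes are
$N^{O(1)}$. Let $\sigma^N$ and $\nu^N$ be the images of the measures of the
$N$th family under $t\mapsto t/N^p$, divided by $N$. We assume that they
converge vaguely, which is always the case along a subsequence.

From now on $\sigma$ and $\nu$ denote the limits, $Q$ and $d$ are given by
\eqref{eq:Qnu}, and $(U_x,\mu_x)$ is the solution of the equilibrium problem for
these data. Put $x_N=N^{1-p/2}x$. We select in the $N$th family an eigenfunction
$\psi^N$, with eigenvalue $\la^N$, so that $\la^N/N^p\to E$.

\begin{thm}\label{thm:limit}
For every $x\in(0,\ell)$,
\[ \lim_{N\to\infty}\frac1NZ(x_N,\la^N)=\mu_x[0,E]. \]
For almost every $x\in(0,\ell)$,
\[ \lim_{N\to\infty}\frac1N\log\big(|\psi^N(x_N)|+|(\psi^N)'(x_N)|\big)
 =-|U_x(E)-Q(E)|. \]
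\end{thm}
\begin{proof}
Take the equilibrium potential of the $N$th family at the point $x_N$, rescale
its argument by $N^p$, and divide by $N$. After subtraction of a constant this
gives the solution $U^N$ of \eqref{eq:E1}--\eqref{eq:E2} for $\sigma^N$, the
field $Q^N$ of $\nu^N$, and $x$. These data satisfy the hypotheses of
Proposition \ref{prop:eq} with a constant independent of $N$, so \eqref{eq:E2}
holds uniformly in $N$.

Before rescaling, the constraint has bounded mass on unit intervals of the
variable $s$, and density $N^{O(1)}$. Hence weakly convergent measures dominated
by $\sigma^N$ on a bounded interval have uniformly convergent potentials. In the
same way $Q^N\to Q$ locally uniformly. Every subsequence of $U^N$ therefore has
a further subsequence that converges locally uniformly, and the limit satisfies
\eqref{eq:E1} and \eqref{eq:E2}. By uniqueness $U^N\to U_x$. Since $\mu_x$ has
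no atoms, the first assertion follows from Theorem \ref{thm:main}(b).

The polynomial $\tau$ has $O(N^2)$ zeros. In a compact subinterval of
$(0,\ell)$, the hypothesis of Theorem \ref{thm:main}(c) thus holds at $x_N$ with
$M=N^{O(1)}$, except for a set of $x$ of measure $O(N^{-2})$. The
Borel--Cantelli lemma gives the second assertion.
\end{proof}

If there are $o(N)$ seeds, then $\sigma$ and $\nu$ are those of a classical
family, and so is the distribution of the zeros.

\subsection{An explicit solution}
Let $E_0=\min\operatorname{supp}\sigma$. For $E>E_0$ define the continuous
functions
\begin{equation}\label{eq:turning}
 x_-(E)=\int_{e<E}\frac{d\nu(e)}{\sqrt{E-e}},\qquad
 x_+(E)=x_-(E)+2\int_{t<E}\frac{d\sigma(t)}{\sqrt{E-t}}.
\end{equation}
They tend to $0$ and $\ell$ as $E\to\infty$. The second formula is Abel's
classical expression for the width of a potential well.

\begin{thm}\label{thm:explicit}
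Suppose that $x_-$ is non-increasing and $x_+$ is non-decreasing, and let
\[ v(x)=\inf\{E>E_0:x_-(E)\leq x\leq x_+(E)\},\qquad 0<x<\ell. \]
Then
\[ \mu_x[0,E]=\frac1\pi\int_0^x\sqrt{(E-v(y))^+}\,dy. \]
\end{thm}
\begin{proof}
For $E>E_0$ the set $\{v\leq E\}$ is an interval with endpoints $x_\pm(E)$.
Fubini's theorem and \eqref{eq:turning} give
\begin{equation}\label{eq:weyl}
 \frac1\pi\int_0^\ell\sqrt{(E-v)^+}\,dy
 =\frac1{2\pi}\int_{E_0}^E\frac{x_+(t)-x_-(t)}{\sqrt{E-t}}\,dt=\sigma[0,E].
\end{equation}
Similarly, as $A\to\infty$,
\[ \int_0^{x_-(E)}\sqrt{\min(v,A)-E}\,dy=\int_E^A\frac{x_-(t)\,dt}{2\sqrt{t-E}}
 =Q(E)-d\log4A+o(1). \]
Hence the limit
\begin{equation}\label{eq:wkb}
 U(E)=\lim_{A\to\infty}\Big(\int_0^x\re\sqrt{\min(v,A)-E}\,dy+d\log4A\Big)
\end{equation}
exists for $E>E_0$, and there $U(E)-Q(E)=\int_{x_-(E)}^x\re\sqrt{v-E}\,dy$. The
integrand in \eqref{eq:wkb} is H\"older continuous in $E$ with exponent $1/2$,
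uniformly in $y$ and $A$. By dominated convergence the limit exists on $\Cset$,
is continuous, and equals $x\re\sqrt{-E}+o(|E|^{1/2})$. Its Riesz measure $\mu$
is the one in the statement, and $\mu\leq\sigma$ by \eqref{eq:weyl}.

If $U(E)<Q(E)$, then $x<x_-(E)$, and $\mu$ vanishes near $E$. If $U(E)>Q(E)$,
then $x>x_+(E)$, and $\sigma-\mu$ vanishes near $E$. This proves \eqref{eq:E1}.
Finally $U=Q$ for large positive $E$. The function $U-x\re\sqrt{-E}-d\log|E|$ is
thus harmonic off $[0,\infty)$, is $o(|E|^{1/2})$, and tends to zero along the
positive axis. The Phragm\'en--Lindel\"of principle gives \eqref{eq:E2}, and so
$U=U_x$.
\end{proof}

\subsection{Local spacing}
The function $v$ plays the role of an effective potential. It also governs
individual gaps between zeros, although we have no pointwise comparison between
$V$ and $v$.

\begin{thm}\label{thm:spacing}
Under the hypothesis of Theorem \ref{thm:explicit}, let $E>E_0$ and
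$\varepsilon>0$. All but $o(N)$ of the pairs $x'<x''$ of consecutive zeros of
$x\mapsto\psi^N(x_N)$ satisfy $v(x')<E$ and
\[ \big|N(x''-x')\sqrt{E-v(x')}-\pi\big|<\varepsilon. \]
\end{thm}
\begin{proof}
Put $\kappa=\sqrt{v+1}$ and $\gamma_N(x)=N^{p/2}g(x_N,-N^p)$. The differential
equation gives
\[ \frac1g=\Big(\log\frac F\Psi\Big)',\qquad
 g=-\Big(\partial_E\log F+g\,\partial_E\frac{F'}F\Big)'. \]
At the energy $-N^p$ we have
$|g\,\partial_E(F'/F)|\leq\partial_Eg/g\leq N^{-p}$, as in Step 5 above.
Integrate both identities, and use Theorem \ref{thm:main}(a), the convergence
$U^N\to U_x$ and \eqref{eq:wkb}. The convergence may be differentiated in the
energy, because the functions are harmonic near $-1$. For every compact interval
$I\subset(0,\ell)$ we find
\[ \int_I\frac{dx}{\gamma_N}\to\int_I2\kappa\,dx,\qquad
 \int_I\gamma_N\,dx\to\int_I\frac{dx}{2\kappa}. \]
Since $\kappa$ is Riemann integrable on $I$, it follows that
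\[ \int_I\Big(2\kappa\gamma_N+\frac1{2\kappa\gamma_N}-2\Big)dx\to0. \]
Therefore $\gamma_N\to1/(2\kappa)$ and $1/\gamma_N\to2\kappa$ in $L^1(I)$.

Choose $I$ with $\sup_Iv<E$, fix $A>0$, and cut $I$ into windows
$[x_0,x_0+A/N]$. On each window use the variable $\xi=N(x-x_0)$. After
discarding $o(N)$ windows, the functions
$\gamma_N^{\pm1}-(2\kappa(x_0))^{\mp1}$ tend to zero in $L^1(0,A)$ and the
oscillation of $v$ tends to zero, uniformly over the remaining windows.

Let $f=F(x_N,-N^p)$. By the first identity, $f^2$ is a constant multiple of
$\gamma_N\exp\int_0^\xi\gamma_N^{-1}$. After normalization,
$f^{\pm2}-e^{\pm2\kappa(x_0)\xi}\to0$ in $L^1(0,A)$. The quotient $u=\psi^N/f$
solves $(f^2u_\xi)_\xi+(1+\la^N/N^p)f^2u=0$, and its Pr\"ufer angle solves
\[ \theta_\xi=f^{-2}\cos^2\theta+(1+\la^N/N^p)f^2\sin^2\theta. \]
By Gronwall's inequality, $\theta$ is uniformly close to the Pr\"ufer angle of a
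solution of the limiting equation. Those solutions are multiples of
$e^{-\kappa(x_0)\xi}\sin\big(\xi\sqrt{E-v(x_0)}+\phi\big)$. For large $N$, each
remaining window thus contains at least $A\sqrt{E-v(x_0)}/\pi-3$ pairs with the
required property. By Theorems \ref{thm:limit} and \ref{thm:explicit}, these
account for all but $O(N/A)+o(N)$ of the zeros in $I$. Let $A\to\infty$, and
then let $I$ exhaust $\{v<E\}$. By \eqref{eq:weyl} this exhausts the zeros.
\end{proof}

\section{Exceptional Laguerre and Jacobi polynomials}\label{sec:LJ}

Consider the isospectral families, with $K_1=\emptyset$ and $\al>-1$. In the
Jacobi case assume also that $\be>-1$ and $K_2\subset[0,\be)$. All seeds then
lie below the ground state. These are multi-step versions of the families
studied in \cite{GMM}.

\begin{cor}
Theorems \ref{thm:explicit} and \ref{thm:spacing} apply to every sequence of
isospectral families as in Section \ref{sec:asym}. In the Laguerre case $\nu$ is
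the image of a measure $\phi(u)\,du$ on $(0,\infty)$ under $u\mapsto-u$, with
$0\leq\phi\leq1$, and
\[ x_-(E)=\int_0^\infty\frac{\phi(u)\,du}{\sqrt{E+u}},\qquad
 x_+(E)=x_-(E)+4\sqrt E. \]
In the Jacobi case put $s_*=\lim(\al+\be)/(2N)$. Then $\nu$ is the image of a
measure $\phi(u)\,du$ on $(-s_*,s_*)$ under $u\mapsto u^2$, with
$0\leq\phi\leq1$, and
\[ x_-(E)=\int_{-s_*}^{s_*}\frac{\phi(u)\,du}{\sqrt{E-u^2}},\qquad
 x_+(E)=\pi-\int_{-s_*}^{s_*}\frac{(1-\phi(u))\,du}{\sqrt{E-u^2}}. \]
\end{cor}
\begin{proof}
The intervals that define $\nu$ are disjoint, apart from a set of bounded
length, and this gives $0\leq\phi\leq1$. The limiting constraint is $dt$ on
$[0,\infty)$ in the first case, and $dt/(2\sqrt t)$ on $[s_*^2,\infty)$ in the
second. The formulas follow from \eqref{eq:turning}. Monotonicity is evident,
except for $x_+$ in the Laguerre case. There
$x_+'\geq2E^{-1/2}-\frac12\int_0^\infty(E+u)^{-3/2}du=E^{-1/2}$.
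\end{proof}

For classical Laguerre polynomials with $\al/N\to A$, the function $\phi$ is the
indicator of $(0,A)$. The endpoints $z/N=x_\pm^2/4=(\sqrt{E+A}\pm\sqrt E)^2$ are
then those of the Marchenko--Pastur law.

\section{Exceptional Hermite polynomials}\label{sec:H}

\subsection{Regular zeros}
Let $K_N$ be a sequence of seed sets with $\max K_N=O(N)$. Suppose that
\[ \frac1N\sum_{n\notin K_N}\delta_{n/N}\to\varrho(t)\,dt, \]
which means that the corresponding partitions have a limit shape. The remaining
levels alternate in parity. Hence $d\sigma=\varrho(2t)\,dt$ for either parity,
while $Q=0$. Theorems \ref{thm:limit} and \ref{thm:explicit} take the following
form.

\begin{cor}
If $n/N\to s$, the number of zeros of $\hat P_n$ in $(0,\sqrt Ny)$ is
$N\mu_{2y}[0,s/2]+o(N)$. Suppose moreover that
\[ Y(s)=\int_0^s\frac{\varrho(t)\,dt}{\sqrt{2(s-t)}} \]
is non-decreasing, and put $Y^{-1}(y)=\inf\{s:Y(s)\geq y\}$. Then the counting
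measure of the real zeros in the variable $y=z/\sqrt N$, divided by $N$,
converges to
\[ \frac1\pi\sqrt{2\big(s-Y^{-1}(|y|)\big)^+}\,dy. \]
\end{cor}

The condition on $Y$ holds whenever $\varrho$ is non-decreasing, that is, for
every convex limit profile. For example, let $K_N$ consist of the pairs
$\{4i+1,4i+2\}$ below $N$, which gives the partition with parts
$1,1,3,3,5,5,\dots$. Then $\varrho=1/2$ on $(0,1)$, and
\[ 2Y^{-1}(y)=\begin{cases}4y^2,&0\leq y\leq2^{-1/2},\\
 \big(y+\frac1{2y}\big)^2,&y\geq2^{-1/2}.\end{cases} \]
For $s\leq1$ the zeros follow a semicircle law with half the classical radius.

Without monotonicity there need not be any effective potential. This already
happens for rectangular partitions.

\begin{prop}
Let $Q=0$, and let $\sigma$ be Lebesgue measure on
$\Sigma=[0,e_1]\cup[e_2,\infty)$, where $0<e_1<e_2$. As $x\to0$, the measures
$\mu_x/x$ converge vaguely to
\[ \frac{|t-e_*|\,dt}{2\pi\sqrt{t(t-e_1)(t-e_2)}},\quad t\in\Sigma,
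 \qquad\text{where}\qquad
 \int_{e_1}^{e_2}\frac{(t-e_*)\,dt}{\sqrt{t(t-e_1)(e_2-t)}}=0. \]
In particular, the density of zeros at the origin is an elliptic integral in
$E$.
\end{prop}
\begin{proof}
The function $U_x/x$ solves the problem with constraint $\sigma/x$ at the point
$1$. The comparison argument of Proposition \ref{prop:eq} shows that
$U_x/x\geq\re\sqrt{-E}$, and that $U_x/x$ decreases as $x\downarrow0$. The limit
$U_*$ is subharmonic, is harmonic off $\Sigma$, and equals $\re\sqrt{-E}+o(1)$
at infinity. Since $\mu_x=\sigma$ on $\{U_x>0\}$, this set meets a bounded part
of $\Sigma$ in measure $O(x)$. Thus $U_*=0$ almost everywhere on $\Sigma$.

The displayed measure is the Riesz measure of the Martin function of
$\Cset\setminus\Sigma$, which vanishes on $\Sigma$ and has the same behaviour at
infinity. The difference of the two functions is bounded and harmonic off
$\Sigma$, with zero boundary values almost everywhere. Hence it vanishes.
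\end{proof}

\subsection{Asymptotic behaviour of the weight}
Let $U^{(t)}_x$ be the equilibrium potential obtained on replacing $\varrho$ by
$1$ on $(t,\infty)$. It corresponds to keeping only the seeds below $tN$.

\begin{prop}
Let $\tau_N=\Wr[H_k:k\in K_N]$. For almost every real $y$,
\[ \lim_{N\to\infty}\frac1{N^2}\log\frac{\tau_N(\sqrt Ny)}{\tau_N(0)}
 =\int_0^\infty\Big(\frac{y^2}2-U^{(t)}_{2|y|}(t/2)\Big)(1-\varrho(t))\,dt. \]
\end{prop}
\begin{proof}
Add the pairs of $K_N$ one at a time, in increasing order. By Jacobi's identity
for Wronskians, adding $\{k,k+1\}$ multiplies $e^{-rz^2/2}\tau$ by a constant
times $\Wr[\psi,\tilde\psi]$. Here $r$ is the number of seeds, and
$\psi,\tilde\psi$ are the normalized eigenfunctions of the current operator with
eigenvalues $k/2$ and $(k+1)/2$. By \eqref{eq:origin},
$\log|\Wr[\psi,\tilde\psi](0)|=O(\log N)$.

The intermediate Wronskians have $O(N^3)$ zeros in total. For almost every $y$
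and all large $N$, all the intermediate potentials are therefore bounded by
$N^C$ within distance $N^{-C}$ of $x=2\sqrt N|y|$. Consider the solutions $u_-$
and $u_+$ that decay at $-\infty$ and $+\infty$. As $E$ increases, the lines
spanned by the vectors $(u_\pm(x),u_\pm'(x))$ rotate in opposite directions,
with speeds
\[ \frac{\big|\int_x^{\pm\infty}u_\pm^2\big|}{u_\pm(x)^2+u_\pm'(x)^2}\geq N^{-C}. \]
The lines coincide exactly at the eigenvalues. Between $k/2$ and $(k+1)/2$ they
thus turn through angles that add up to $\pi$, each at least $N^{-C}$. It
follows that at $x$
\[ \log|\Wr[\psi,\tilde\psi]|=\log\big(|\psi|+|\psi'|\big)
 +\log\big(|\tilde\psi|+|\tilde\psi'|\big)+O(\log N). \]
Equilibrium potentials with $Q=0$ are non-negative. By Theorem
\ref{thm:main}(c) and the proof of Theorem \ref{thm:limit}, the right side
divided by $N$ tends to $-2U^{(t)}_{2|y|}(t/2)$ whenever $k/N\to t$. Since this
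holds for every such sequence, the convergence is uniform and the limit is
continuous in $t$. Summing over the pairs gives the result.
\end{proof}

\section{Summary and Open problems}

The eigenvalues and norms of an exceptional family determine the counting
function of its regular zeros, through the problem
\eqref{eq:E1}--\eqref{eq:E2}, up to the square of a logarithm. The classical
limit laws persist as long as the number of seeds is small compared with the
degree. When the two are comparable, the limit depends only on the asymptotic
densities of the seed sets and on the scaled parameters. It is given by an Abel
transform whenever the turning points \eqref{eq:turning} are monotone.

We do not know whether the error $\log^2M$ can be reduced to $\log M$. Our
estimates also do not locate the extreme zeros, since a few zeros may lie
outside the support of the limit distribution. When the turning points are not
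monotone, we expect the sine function in the proof of Theorem
\ref{thm:spacing} to be replaced by an eigenfunction of a reflectionless
operator, which should be finite-gap in the simplest cases.

Finally, the exceptional zeros are not treated here. The Herglotz property,
which gives \eqref{eq:product}, is lost when $x$ leaves the interval of
orthogonality, so the complex zeros require a different argument.

\end{document}
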